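\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FFc}{\mathcal{F}_{\mathrm{can}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
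\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\KSb}{\overline{\mathbf{KS}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Universal Kolyvagin systems under generic hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk proved that the Kolyvagin systems for certain Galois deformations of core rank one form a free module of rank one. He assumed that the residual representation is absolutely irreducible and satisfies several further global and local conditions. We show that this rigidity is governed by the generic fibre. For every prime $p$, every reduced complete Noetherian local ring with finite residue field and every Selmer structure, we give a necessary and sufficient condition for the module of Kolyvagin systems to be isomorphic to an ideal of rank one. Over a factorial ring we deduce freeness from hypotheses at the generic point together with the vanishing of $H^0$ in depth at most two, and the bound two is sharp. The results cover residually reducible families, arbitrary Tamagawa factors, anomalous primes and $p=2$. They apply to the cyclotomic deformation of every elliptic curve over $\QQ$ without a rational point of order $p$.
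\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $p$ be a prime; we allow $p=2$. A Kolyvagin system for a $p$-adic Galois representation $T$ is a family of cohomology classes tied together by local relations at auxiliary primes. Mazur and Rubin \cite{MR} discovered that in core rank one these relations determine the family up to a scalar. B\"uy\"ukboduk \cite{B} showed that the same is true over certain deformation rings, and used the resulting \emph{universal Kolyvagin system} to formulate main conjectures.

These theorems are proved by lifting from the residual representation $\overline T$, and so they require $\overline T$ to be large. The purpose of this article is to prove rigidity without passing through $\overline T$.

\subsection{Earlier work}
Theorem A of \cite{B}, which extends \cite{BLambda}, treats $G_\QQ$-representations that are free over $\mathcal O[[X_1,X_2,X_3]]$, or over $\mathcal R[[\Gamma]]$ with $\mathcal R$ a two-dimensional Gorenstein ring. It states that the module of Kolyvagin systems is free of rank one, with a generator whose reduction is non-zero. It assumes that $p>2$, that $\dim\overline T^-=1$, and the following.
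\begin{itemize}
\item[(\textbf{H1})] $\overline T$ is absolutely irreducible.
\item[(\textbf{H2})] $T/(\tau-1)T$ is free of rank one for some $\tau$ fixing $\mu_{p^\infty}$.
\item[(\textbf{H3})] $\overline T$ and its Cartier dual $\overline T^*$ have no Galois invariants.
\item[(\textbf{H4})] $p>4$, or $\Hom_{\mathbb F_p[[G_\QQ]]}(\overline T,\overline T^*)=0$.
\item[(\textbf{H.Tam})] At each bad prime $\ell\ne p$, we have $H^0(\QQ_\ell,\overline T)=0$ and a Tamagawa condition holds.
\item[(\textbf{H.nA})] $H^0(\QQ_p,\overline T^*)=0$.
\end{itemize}
The results of \cite{MR} quoted in \cite{B} also assume that $H^1(\QQ(T,\mu_{p^\infty})/\QQ,-)$ vanishes on $\overline T$ and $\overline T^*$. We regard this as part of (\textbf{H3}).

Sakamoto \cite{Sak} and Burns, Sakamoto and Sano \cite{BSS} have since developed the theory over Gorenstein rings and in higher core rank, and Sakamoto \cite{Sak3} has treated residually self-dual representations for $p=3$. Angurel \cite{Ang} proves freeness for ultra Kolyvagin systems over $\ZZ_p[[X]]$, for $p\ge5$ and under big image and Tamagawa assumptions. For Euler systems, Bullach and Burns \cite{BB} obtain bounds under weakened hypotheses, and Sakamoto and Kurihara \cite{SK} prove a rank one theorem. To our knowledge, all the rank one theorems for Kolyvagin systems in the literature assume residual irreducibility, (\textbf{H2}) and a form of (\textbf{H3}).

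\subsection{The results}
\subsubsection{The setup}\label{sec:setup}
Let $(R,\mm)$ be a reduced complete Noetherian local ring with finite residue field of characteristic $p$. Let $K$ be a number field, $\Sigma$ a finite set of places containing those above $p$ and $\infty$, and $T$ a finitely generated $R$-module with a continuous action of $G_\Sigma=\Gal(K_\Sigma/K)$. Put
\[
T^*=\Hom_{\rm cont}(T,\mu_{p^\infty}),\qquad L=K(T,\mu_{p^\infty}),\qquad \GG=\Gal(L/K).
\]
A \emph{Selmer structure} $\FF$ is a choice of $R$-submodules $H^1_\FF(K_w,T)\subset H^1(K_w,T)$ for $w\in\Sigma$. It is \emph{saturated} if the quotients are torsion-free. We write
\[
H=H^1_\FF(K,T),\qquad X=H^1_{\FF^*}(K,T^*)^\vee .
\]
The \emph{core rank} at a minimal prime $\pp$ of $R$ is $\chi_\pp=\dim H_\pp-\dim X_\pp$.

Kolyvagin systems depend on a \emph{Kolyvagin datum} $(\tau,v,\lambda)$. This consists of an element $\tau\in G_{K(\mu_{p^\infty})}$, a $\tau$-invariant vector $v\in T$ and a $\tau$-invariant linear form $\lambda:T\to R$. We denote the resulting module by $\KSb(T,\FF)$; see Definition~\ref{def:KS}. When (\textbf{H2}) holds there is a classical datum, and then $\KSb(T,\FF)$ is the module studied in \cite{B} (Remark~\ref{rem:classical}). When (\textbf{H2}) fails, one can still take $\tau=1$.

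Let $\pp$ be a prime of $R$ with residue field $\Bbbk(\pp)$. We say that $T$ is \emph{good at $\pp$} if the following hold.
\begin{itemize}
\item[(\textbf{G1})] $T\otimes\Bbbk(\pp)$ is irreducible, and $v\otimes1$ and $\lambda\otimes1$ are non-zero.
\item[(\textbf{G2})] $H^1(\GG,T/\pp T)$ and $H^1(\GG,T^*)^\vee$ vanish after localization at $\pp$.
\end{itemize}
Hypotheses (\textbf{H1})--(\textbf{H3}) make $T$ good at every prime. We shall need goodness only at the minimal primes. For freeness we also use:
\begin{itemize}
\item[(\textbf{F})] $R$ is factorial, $T$ is free, $\FF$ is saturated, and $H^0(K,T/\pp T)=0$ for every prime $\pp$ with $\operatorname{depth}R_\pp\le2$.
\end{itemize}
The last condition holds if $H^0(K,\overline T)=0$.

\subsubsection{Big Kolyvagin systems}
Call an ideal \emph{regular} if it contains a non-zero-divisor.

\begin{thma}[Theorem~\ref{thm:main}]
Suppose that $T$ is good and has core rank one at every minimal prime of $R$.
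\begin{itemize}
\item[(i)] The quotient of $\KSb(T,\FF)$ by its torsion submodule is isomorphic to a regular ideal of $R$. The torsion submodule is zero if $H$ is torsion-free, and is not finitely generated otherwise.
\item[(ii)] If \textup{(\textbf{F})} holds, then $\KSb(T,\FF)$ is free of rank one, and a generator is non-zero modulo every prime of height one.
\end{itemize}
\end{thma}

Thus (\textbf{H4}), (\textbf{H.Tam}) and the condition $p>2$ disappear, while (\textbf{H.nA}) survives only through the value of the generic core rank. Irreducibility is required only generically, and (\textbf{H2}) serves only to identify our module with the classical one. Non-vanishing of the generator modulo $\mm$ is false in this generality, because of Tamagawa factors \cite{BTam}. Theorem~\ref{thm:primitive} recovers it under the hypotheses of \cite{B} with (\textbf{H4}) deleted.

We deduce Theorem A from an exact criterion, which involves no irreducibility. Let $Z\subset H$ be the submodule of classes that the Kolyvagin primes do not detect, and let $X^\circ\subset X$ be the submodule that they generate (Definition~\ref{def:Z}). Let $\fc$ be the ideal generated by the elements $\lambda(hv)$, $h\in G_K$.

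\begin{thmb}[Theorem~\ref{thm:criterion}]
Suppose that $\fc$ is regular. Then $\KSb(T,\FF)$ is isomorphic to a regular ideal if and only if $Z=0$ and $\dim H_\pp-\dim X^\circ_\pp=1$ for every minimal prime $\pp$.
\end{thmb}

\subsubsection{The leading term and main conjectures}
The next result extends the corresponding statements in \cite[\S4.1]{B}.

\begin{thmc}[Theorem~\ref{thm:leading}]
In the situation of Theorem \textup{A(ii)}, let $\kappa$ be a generator. Its leading term $\kappa_1$ is non-zero if and only if $X$ is torsion. In that case $\chr(H/R\kappa_1)$ divides $\chr(X)$, and the two ideals agree at every height one prime at which $T$ is good.
\end{thmc}

So the characteristic ideals are equal whenever goodness fails only in codimension at least two. For elliptic curves we can treat all height one primes. Let $\Lambda$ be the cyclotomic Iwasawa algebra.

\begin{thmd}[Theorem~\ref{thm:elliptic}]
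Let $E/\QQ$ be any elliptic curve and $p$ any prime with $E(\QQ)[p]=0$. Choose a datum for $T_pE$ with $v$ and $\lambda$ not divisible by $p$. Then $\KSb(T_pE\otimes\Lambda,\FFc)$ is free of rank one over $\Lambda$, and a generator satisfies $\chr(H/\Lambda\kappa_1)=\chr(X)$.
\end{thmd}

We do not determine, in general, the defect in Theorem C at primes where $T$ is not good. Nor do we construct a map from Euler systems to Kolyvagin systems for non-classical data.

\subsubsection{The method}
When $\overline T$ is reducible there need not be any core vertex modulo $\mm$. We look for core vertices over the fraction field, using the ultraprimes of Sweeting \cite{Sw}; see also \cite{LZ,Ang}. Ultraprimes only see indices with a bounded number of prime factors. The main new step, Proposition~\ref{prop:propagate}, controls all the other indices with an error that does not grow with the number of factors.

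Both steps rest on comparing two primes whose Frobenius elements differ by an inertia element (Lemma~\ref{lem:twin}). This comparison also replaces the Chebotarev argument for which (\textbf{H4}) was needed. Pairs of auxiliary primes, and primes with trivial Frobenius, are familiar from lifting problems \cite{KLR,HR}. Our determinantal construction of Kolyvagin systems is a variant of those of Howard \cite[Appendix B]{MR} and of the theory of Stark systems \cite{MR2,BSS}.

\subsection{Notations}
For an $R$-module $M$ we put $M_k=M/\mm^kM$, so that $\overline T=T_1$. Torsion means torsion by non-zero-divisors, $\vee$ is the Pontryagin dual, and $\epsilon$ is the cyclotomic character. We fix a basis $\zeta$ of $\ZZ_p(1)$ and use it to identify $\mu_{p^\infty}$ with $\QQ_p/\ZZ_p$. A square-free product $n$ is identified with its set of prime factors, and $\nu(n)$ is their number. The following fact is used repeatedly.
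\begin{itemize}
\item[($\star$)] If an inverse system of finite groups $A^{(k)}$ has limit zero, then for each $i$ the map $A^{(k)}\to A^{(i)}$ is zero for all large $k$.
\end{itemize}

\section{Local conditions and Selmer groups}
\subsection{Selmer groups}
We give $T_k$ the images of the local conditions of $T$, and $T_k^*$ their orthogonal complements. Put $X^{(k)}=H^1_{\FF^*}(K,T_k^*)^\vee$. Then $H=\varprojlim H^1_\FF(K,T_k)$ and $X=\varprojlim X^{(k)}$, and both are finitely generated over $R$; see \cite[Chapter 4]{Nek}. We write $\FF^n$ for the structure obtained by removing the conditions at the primes dividing $n$.

Let $\Omega=\tau G_L\subset G_K$. For $g\in\Omega$ and an ideal $I$ of $R$, define
\[
a_g:H^1(K,T/IT)\lra R/I,\qquad a_g(x)=\lambda(x(g)),
\]
and let $b(g)\in X$ be the character $z\mapsto z(g)(v)$. The invariance of $\lambda$ and $v$ shows that neither depends on the choice of cocycles.

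\begin{define}\label{def:Z}
Let $Z\subset H$ and $Z^{(k)}\subset H^1_\FF(K,T_k)$ be the common kernels of the $a_g$ for $g\in\Omega$. Let $X^\circ\subset X$ be the $R$-submodule generated by the $b(g)$. For a minimal prime $\pp$, put
\[
\chi^\circ_\pp=\dim(H/Z)_\pp-\dim X^\circ_\pp .
\]
\end{define}

Clearly $Z=\varprojlim Z^{(k)}$, and $Z$ contains the torsion of $H$.

\begin{lemma}\label{lem:good}
Suppose that $T$ is good at $\pp$.
\begin{itemize}
\item[(i)] $\fc\not\subset\pp$ and $X^\circ_\pp=X_\pp$.
\item[(ii)] If $x\in H^1(G_\Sigma,T/\pp T)$ is killed by every $a_g$, then $sx=0$ for some $s\notin\pp$.
\item[(iii)] If $\pp$ is minimal, then $Z_\pp=0$ and $\chi^\circ_\pp=\chi_\pp$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\textbf{G1}) and Nakayama's lemma, $R[G_K]v\supset sT$ for some $s\notin\pp$. Hence $\fc\not\subset\pp$. Suppose $z\in H^1_{\FF^*}(K,T^*)$ is orthogonal to $X^\circ$. Comparing $g=\tau h$ with $g=\tau$ shows that $z(h)$ kills $Rv$ for all $h\in G_L$. The set $z(G_L)$ is $G_K$-stable, so it kills $R[G_K]v$. Thus $sz$ is inflated from $\GG$, and (\textbf{G2}) gives $(X/X^\circ)_\pp=0$.

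In (ii), the same comparison shows that $\lambda$ kills the $G_K$-stable set $x(G_L)$. By (\textbf{G1}), this set maps to zero in $T\otimes\Bbbk(\pp)$. So $s'x$ is inflated from $\GG$ for some $s'\notin\pp$, and (\textbf{G2}) applies. Finally, a minimal prime of a reduced ring is annihilated by an element outside it. Such an element kills the kernel of $H\to H^1(G_\Sigma,T/\pp T)$, so (iii) follows from (i) and (ii).
\end{proof}

\begin{lemma}\label{lem:sah}
Suppose that $\gamma\in\GG$ is central, and that $\gamma-1$ and $\gamma-\epsilon(\gamma)$ are invertible on $T\otimes\Bbbk(\pp)$. Then \textup{(\textbf{G2})} holds at $\pp$.
\end{lemma}

\begin{proof}
Both operators are invertible on $T_\pp$, so each divides an element of $R\smallsetminus\pp$ in $\operatorname{End}_{R[\GG]}(T)$. On $T^*$, the operator $\gamma-1$ is the transpose of $\epsilon(\gamma)\gamma^{-1}-1$. Since $\gamma$ is central, $\gamma-1$ kills the cohomology of $\GG$, and the lemma follows.
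\end{proof}

\subsection{Kolyvagin primes}
Let $K_k^+$ be the maximal abelian extension of $K(T_k,\mu_{p^k})$ of exponent dividing $p^k$. Every cocycle with values in a subquotient of $T_k$ or $T_k^*$ factors through $\Gal(K_k^+/K)$. The field $K_k^+\cap K_S$ is finite over $K$ for every finite $S\supset\Sigma$. In particular, the fields $L_k=L\cap K_k^+$ form an increasing sequence of finite Galois extensions of $K$ with union $L$.

\begin{define}
Let $\PP_k$ be the set of primes $\ell\notin\Sigma$ whose Frobenius is conjugate to $\tau$ in $\Gal(L_k/K)$. Let $\NN_k$ be the set of square-free products of primes in $\PP_k$.
\end{define}

Primes in $\PP_k$ have norm congruent to $1$ modulo $p^k$, so each prime lies in only finitely many $\PP_k$.

\begin{lemma}\label{lem:mark}
One can choose, for each $\ell\notin\Sigma$, a place of $\overline K$ above $\ell$ and a Frobenius element $\Fr_\ell$ at that place, in such a way that:
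\begin{itemize}
\item[(i)] $\Fr_\ell=\tau$ on $L_k$ whenever $\ell\in\PP_k$;
\item[(ii)] for each $g\in\Omega$ and each finite Galois extension $K'/K$, infinitely many $\ell$ satisfy $\Fr_\ell=g$ on $K'$.
\end{itemize}
\end{lemma}

\begin{proof}
There are countably many pairs $(K',g|_{K'})$. By a diagonal argument, it suffices to find for each pair infinitely many $\ell$ having a Frobenius that satisfies (i) and equals $g$ on $K'$.

Let $\Delta_j\subset G_K$ be the group of elements commuting with $\tau$ on $L_j$. The images of the $\Delta_j$ in $\Gal(K'/K)$ decrease, so they are constant for $j\ge j_0$, say. By Chebotarev's theorem, infinitely many $\ell$ have a Frobenius $F$ equal to $g$ on $K'L_{j_0}$. Given such an $\ell$, let $j\geq j_0$ be maximal with $\ell\in\PP_j$, and choose $h$ with $hFh^{-1}=\tau$ on $L_j$. Then $h\in\Delta_{j_0}$, so there is $h'\in\Delta_j$ with $h'h=1$ on $K'$. The conjugate of $F$ by $h'h$ has the required properties.
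\end{proof}

Fix such a choice. By (i) and the definition of $L_k$,
\begin{equation}\label{eq:fresh}
\text{for }\ell\in\PP_k,\ \Fr_\ell\text{ agrees on }K_k^+\text{ with an element of }\Omega.
\end{equation}
We say that $\ell$ has \emph{type $g$ at level $k$} if $\Fr_\ell=g$ on $K_k^+\cap K_\Sigma$. By (ii), every $\PP_j$ contains infinitely many primes of any given type $g\in\Omega$ and level.

Let $\sigma_\ell$ be an inertia element at the chosen place that maps to $\zeta$ under the tame character. For $\ell\in\PP_k$ and $x\in H^1(K_\ell,T_k)$, put
\[
s_\ell(x)=x(\sigma_\ell)\in T_k,\qquad a_\ell(x)=\lambda(x(\Fr_\ell))\in R_k.
\]
We apply these maps to global classes by localizing. The map $s_\ell$ has kernel $H^1_{\rm ur}(K_\ell,T_k)$ and image $T_k^{\tau=1}$, and evaluation at $\Fr_\ell$ identifies $H^1_{\rm ur}(K_\ell,T_k)$ with $T_k/(\tau-1)T_k$ \cite[Lemma 1.2.1]{MR}. The local Tate pairing is given by the tame symbol formulas
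\begin{equation}\label{eq:tame}
\langle x,z\rangle_\ell=
\begin{cases}
\pm z(\Fr_\ell)(x(\sigma_\ell))&\text{if $z$ is unramified},\\
\pm z(\sigma_\ell)(x(\Fr_\ell))&\text{if $x$ is unramified},
\end{cases}
\end{equation}
where the signs depend only on conventions.

\subsection{Global duality}
We use the Poitou--Tate theorem in the following form; cf.\ \cite[Theorem 2.3.4]{MR}. Let $S\supset\Sigma$ be finite. For $w\in S$, let $U_w\subset H^1(K_w,T_k)$ be a subgroup and $x_w\in H^1(K_w,T_k)$ a class. There is a class in $H^1(G_S,T_k)$ localizing into every $x_w+U_w$ if and only if $\sum_w\langle x_w,z\rangle_w=0$ for all $z\in H^1(G_S,T_k^*)$ localizing into every $U_w^\perp$.

For $q\in\PP_k$, let $b_k(q)\in X^{(k)}$ be the character $z\mapsto z(\Fr_q)(v)$. By \eqref{eq:fresh} it lies in the image of $X^\circ$. It is the image of $b(g)$ if $q$ has type $g$ at some level at least $k$. Duality and \eqref{eq:tame} give the next lemma at once.

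\begin{lemma}\label{lem:rec}
Let $n\in\NN_k$, and let $y_q\in R_k$ for $q\mid n$. There is $x\in H^1_{\FF^n}(K,T_k)$ with $s_q(x)=y_qv$ for all $q\mid n$ if and only if $\sum_q y_qb_k(q)=0$.
\end{lemma}

\begin{lemma}\label{lem:twin}
Let $n\ell\in\NN_k$, $q\mid n$, $h\in G_K$ and $j\ge k$. There are a prime $\ell'\in\PP_j$ not dividing $n\ell$ and a class $u\in H^1(K,T_k)$ with the following properties.
\begin{itemize}
\item[(i)] $a_{\ell'}(x)=a_\ell(x)+\lambda(h\,s_q(x))$ for all $x\in H^1(G_{\Sigma\cup n},T_k)$.
\item[(ii)] The class $u$ is unramified outside $\Sigma\cup\{\ell,\ell'\}$. It is locally trivial at $\Sigma$ and at the primes dividing $n/q$. Moreover
\[
s_{\ell'}(u)=v,\qquad s_\ell(u)=-v,\qquad a_q(u)=\pm\epsilon(h)\lambda(h^{-1}v),
\]
with a sign depending only on conventions.
\end{itemize}
\end{lemma}

\begin{proof}
Put $S=\Sigma\cup n$, and let $g\in\Omega$ agree with $\Fr_\ell$ on $K_k^+$. Since $L$ is unramified at $q$, the element $g'=g\cdot h\sigma_qh^{-1}$ lies in $\Omega$. Choose $\ell'\nmid n\ell$ with $\Fr_{\ell'}=g'$ on $L_j(K_k^+\cap K_S)$. For a cocycle $c$ on $G_S$ with values in $T_k$ or $T_k^*$, we have
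\[
c(\Fr_{\ell'})=c(\Fr_\ell)+gh\,c(\sigma_q).
\]
This proves (i). It also shows that, for $z\in H^1(G_S,T_k^*)$,
\begin{equation}\label{eq:twin}
z(\Fr_{\ell'})(v)-z(\Fr_\ell)(v)=z(\sigma_q)\bigl(\epsilon(h)h^{-1}v\bigr).
\end{equation}

Apply duality to $S\cup\{\ell,\ell'\}$, with $U_w=0$ for $w\in S$ and with the unramified subgroups at $\ell$ and $\ell'$. Prescribe singular parts $-v$ at $\ell$ and $v$ at $\ell'$. At $q$ prescribe the unramified class with value $\pm\epsilon(h)h^{-1}v$ at $\Fr_q$, and at the other places of $S$ prescribe zero. The dual classes to be tested are those of $H^1(G_S,T_k^*)$. By \eqref{eq:tame} and \eqref{eq:twin}, the obstruction vanishes for the appropriate sign.
\end{proof}

\section{Universal Kolyvagin systems}
\subsection{Definitions}
\begin{define}\label{def:KS}
For $j\ge k$, let $\KS(T_k,\FF,\PP_j)$ be the module of families $(\kappa_n)_{n\in\NN_j}$ with $\kappa_n\in H^1_{\FF^n}(K,T_k)$ and
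\begin{equation}\label{eq:KS}
a_q(\kappa_n)=0,\qquad s_q(\kappa_n)=a_q(\kappa_{n/q})\,v\qquad\text{for all }q\mid n.
\end{equation}
The module of \emph{universal Kolyvagin systems} is
\[
\KSb=\KSb(T,\FF)=\varprojlim_k\varinjlim_j\KS(T_k,\FF,\PP_j).
\]
We write $\kappa^{(k)}$ for a representative of $\kappa\in\KSb$ at level $k$. The \emph{leading term} of $\kappa$ is $\kappa_1=(\kappa_1^{(k)})_k\in H$.

We call $\kappa$ \emph{null} if for each $k$ there is a $j$ such that $a_\ell(\kappa_n^{(k)})=0$ for all $n\ell\in\NN_j$. The null systems form a submodule $\KSb_0$.
\end{define}

\begin{rem}\label{rem:classical}
Suppose that $K=\QQ$, that $T$ is free and that $\tau$ is as in (\textbf{H2}). Write $\det(1-\tau x)=(x-1)Q(x)$. By \cite[Lemma 1.2.3]{MR}, the operator $Q(\tau^{-1})$ induces isomorphisms $T_k/(\tau-1)T_k\to T_k^{\tau=1}$. Hence $Q(\tau^{-1})t=\lambda(t)v$, where $\lambda$ identifies $T/(\tau-1)T$ with $R$ and $v\notin\mm T$. This is the \emph{classical datum}.

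We may adjust $\Fr_\ell$ by inertia so that it fixes $\mu_\ell$. The first equation in \eqref{eq:KS} is then the transverse condition. The second is the finite-singular relation, once the factors $\mathbb F_q^\times$ are trivialized by $\sigma_q$. The ideals and fields used in \cite{B} are cofinal with the $\mm^k$ and the $L_k$. So Definition~\ref{def:KS} agrees with the definition in \cite[\S3]{B}.

If (\textbf{H1}) and (\textbf{H3}) also hold, then $R[G_\QQ]\to\operatorname{End}_R(T)$ is surjective, and the groups in (\textbf{G2}) vanish by d\'evissage. In that case $T$ is good at every prime.
\end{rem}

\subsection{The structure theorems}
The following three theorems are proved in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:criterion}
Suppose that $\fc$ is regular.
\begin{itemize}
\item[(i)] We have $\KSb_0=\varprojlim_k\varinjlim_j\Map(\NN_j,Z^{(k)})$. This module contains a copy of $Z^{\mathbb N}$ and has the same annihilator as $Z$.
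\item[(ii)] The module $\KSb/\KSb_0$ is torsion-free. Its rank at a minimal prime $\pp$ is $0$ if $\chi^\circ_\pp\le0$, is $1$ if $\chi^\circ_\pp=1$, and is at least $\chi^\circ_\pp$ otherwise.
\item[(iii)] If $\chi^\circ_\pp=1$ for every minimal $\pp$, then $\KSb/\KSb_0$ is isomorphic to a regular ideal.
\end{itemize}
In particular, $\KSb$ is isomorphic to a regular ideal if and only if $Z=0$ and every $\chi^\circ_\pp$ equals $1$.
\end{thm}

\begin{thm}\label{thm:main}
Suppose that $T$ is good at $\pp$ and $\chi_\pp=1$, for every minimal prime $\pp$.
\begin{itemize}
\item[(i)] The torsion submodule of $\KSb$ is $\KSb_0$, and $\KSb/\KSb_0$ is isomorphic to a regular ideal. The module $\KSb_0$ is zero if $H$ is torsion-free, and is not finitely generated otherwise.
\item[(ii)] Under \textup{(\textbf{F})}, $\KSb$ is free of rank one. The reduction of a generator modulo any height one prime is non-zero.
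\end{itemize}
\end{thm}

\begin{thm}\label{thm:primitive}
Suppose that $T$ is free and good at $\mm$, that $H^0(K,\overline T)=H^0(K,\overline T^*)=0$, and that
\[
\dim H^1_\FF(K,\overline T)-\dim H^1_{\FF^*}(K,\overline T^*)=1.
\]
Suppose also that each $w\in\Sigma$ satisfies one of the following:
\begin{itemize}
\item[(a)] $w$ is finite, $H^1_\FF(K_w,T)=0$ and $H^0(K_w,\overline T)=0$;
\item[(b)] $w$ is finite, $H^1_\FF(K_w,T)=H^1(K_w,T)$ and $H^0(K_w,\overline T^*)=0$;
\item[(c)] $w$ is infinite and $H^1(K_w,\overline T)=0$.
\end{itemize}
Then $\KSb$ is free of rank one, and a generator is non-zero modulo $\mm$.
\end{thm}

In the setting of \cite{B}, conditions (a), (b) and (c) follow from (\textbf{H.Tam}), (\textbf{H.nA}) and $p>2$ respectively.

\section{Applications of universal Kolyvagin systems}
\subsection{The weak Leopoldt conjecture and characteristic ideals}
\begin{thm}\label{thm:leading}
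Under the hypotheses of Theorem~\textup{\ref{thm:main}(ii)}, let $\kappa$ generate $\KSb$. Then $\kappa_1\ne0$ if and only if $X$ is torsion. In that case
\[
\len\,(H/R\kappa_1)_\pp\le\len X_\pp
\]
for every prime $\pp$ of height one, with equality if $T$ is good at $\pp$.
\end{thm}

The proof uses our construction of Kolyvagin systems, and is given in \S\ref{sec:leading}.

\subsection{Deformations over $\QQ$}
Let $K=\QQ$, and let $R$ be a domain of characteristic zero with fraction field $\Phi$. Put $V=T\otimes\Phi$ and $V^\dagger=\Hom(V,\Phi)(1)$. The \emph{canonical structure} $\FFc$ imposes no condition at $p$ and $\infty$. At any other $\ell\in\Sigma$ it consists of the classes having a non-zero $R$-multiple that is unramified, together with the torsion classes. It is saturated.

Under (\textbf{H.Tam}) and (\textbf{H.nA}), this is the structure used in \cite{B}. Indeed, on finite quotients both structures are then zero at the bad primes $\ell\ne p$ and unrestricted at $p$.

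Poitou--Tate duality and Tate's Euler characteristic formulas, taken for ranks over $R$ (see \cite[Chapters 4 and 5]{Nek} and \cite[\S4]{Gr}), give the usual formula
\[
\chi=h^0(\QQ,V)-h^0(\QQ,V^\dagger)+\sum_{w\in\Sigma}\bigl(\operatorname{rank}H^1_\FF(\QQ_w,T)-h^0(\QQ_w,V)\bigr).
\]
For $\FFc$ it becomes
\begin{equation}\label{eq:core}
\chi=\dim V^-+h^0(\QQ_p,V^\dagger)+h^0(\QQ,V)-h^0(\QQ,V^\dagger).
\end{equation}
Theorem~\ref{thm:main} therefore yields the following.

\begin{cor}\label{cor:deform}
Let $R$ be regular of characteristic zero and let $T$ be free. Suppose that $V$ is irreducible, that \textup{(\textbf{G2})} holds at $(0)$, and that
\[
\dim V^-=1,\qquad H^0(\QQ_p,V^\dagger)=0,\qquad H^0(\QQ,\overline T)=0.
\]
Then $\KSb(T,\FFc)$ is free of rank one for every datum with $v\neq0$ and $\lambda\ne0$.
\end{cor}

For example, suppose that an element of $G_{\QQ(\mu_p)}$ acts on the semisimplification of $\overline T$ by a scalar other than $1$. The prime-to-$p$ part of its image in $\GG$ is then central and satisfies Lemma~\ref{lem:sah}, and $H^0(\QQ,\overline T)=0$. This applies to Eisenstein families with $\overline T^{\rm ss}=\psi\oplus\psi\omega$, where $\omega$ is the mod $p$ cyclotomic character and $\psi$ is not a power of $\omega$.

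\subsection{Cyclotomic deformations}
Let $\Gamma=\Gal(\QQ_\infty/\QQ)$ and $\Lambda=\ZZ_p[[\Gamma]]$. Let $\mathcal O$ be the ring of integers of a finite extension of $\QQ_p$, with uniformizer $\varpi$.

\begin{cor}\label{cor:cyc}
Let $U$ be a stable $\mathcal O$-lattice in an absolutely irreducible representation of $G_\Sigma$, with $\operatorname{rank}U^-=1$ and $H^0(\QQ,U/\varpi U)=0$. Then $\KSb(U\otimes\Lambda,\FFc)$ is free of rank one over $\mathcal O[[\Gamma]]$, for every datum with $v\neq0$ and $\lambda\ne0$.
\end{cor}

\begin{proof}
Here $\GG$ is a $p$-adic Lie group with a faithful semisimple representation. By Chevalley's theorem on tensor products, its adjoint representation is semisimple. So the surjection $d\epsilon:\operatorname{Lie}\GG\to\QQ_p$ has an equivariant section. Exponentiating, we obtain a central element $\gamma\in\GG$ whose image $[\gamma]\in\Gamma$ is non-trivial.

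The determinants of $\gamma-1$ and $\gamma-\epsilon(\gamma)$ on $U\otimes\Lambda$ are polynomials in $[\gamma]$ over $\mathcal O$ with unit leading coefficient. They are therefore non-zero modulo $\varpi$. By Lemma~\ref{lem:sah}, (\textbf{G2}) holds at $(0)$ and at $(\varpi)$. The same determinant argument, applied to an element of $G_{\QQ_p}$ with non-trivial image in $\Gamma$, gives $H^0(\QQ_p,V^\dagger)=0$. Now apply Corollary~\ref{cor:deform}.
\end{proof}

\begin{thm}\label{thm:elliptic}
Let $E/\QQ$ be an elliptic curve with $E(\QQ)[p]=0$, and let $T=T_pE\otimes\Lambda$. Use a datum coming from $T_pE$, with $v$ and $\lambda$ not divisible by $p$. Then $\KSb(T,\FFc)$ is free of rank one, and a generator $\kappa$ satisfies $\chr(H/\Lambda\kappa_1)=\chr(X)$.
\end{thm}

\begin{proof}
Since $V_pE$ is absolutely irreducible, freeness follows from Corollary~\ref{cor:cyc}. The module $X$ is the dual of the fine Selmer group of $E$ over $\QQ_\infty$, and it is torsion by \cite[Theorem 12.4]{Kato}. We check equality in Theorem~\ref{thm:leading} at each $\pp$ of height one.

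Suppose $p\notin\pp$. Then (\textbf{G1}) is clear. The Lie algebra of $\GG'=\Gal(L/\QQ(\mu_{p^\infty}))$ is $\mathfrak{sl}_2$ by Serre's open image theorem, or a Cartan subalgebra of $\mathfrak{sl}_2$ if $E$ has complex multiplication. In both cases its cohomology with coefficients in $V_pE$ vanishes. By Lazard's comparison theorem, $H^i(\GG',T_pE)$ and $H^i(\GG',E[p^\infty])$ are finite for $i=0,1$. As $\GG'$-modules, $T/\pp T$ and $T^*$ are direct sums of copies of $T_pE$ and $E[p^\infty]$ respectively. By inflation-restriction, a power of $p$ kills the groups in (\textbf{G2}). So $T$ is good at $\pp$.

Suppose $\pp=(p)$. If $E[p]$ is irreducible, then $T$ is good at $\pp$, by the proof of Corollary~\ref{cor:cyc}. Otherwise $p$ is odd, because $E(\QQ)[p]=0$, and $E$ acquires a point of order $p$ over an abelian field $F$ of degree prime to $p$. Coates and Sujatha \cite[Corollary 3.6]{CS} deduce from the Ferrero--Washington theorem that the dual fine Selmer group over $F\QQ_\infty$ is then finitely generated over $\ZZ_p$. Hence $X_\pp=0$, and the inequality of Theorem~\ref{thm:leading} is an equality.
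\end{proof}

\subsection{Sharpness of the hypotheses}
\begin{example}
Neither part of generic goodness can be dropped. For $T=\ZZ_p$ over $\QQ$ and $\tau=1$, formula \eqref{eq:core} gives $\chi=1$. But (\textbf{G2}) fails and $Z=H\cong\ZZ_p$. Next let $T=T'\oplus T''$, where $T'$ has core rank $0$, $T''$ has core rank $1$, and the datum is supported on $T'$. Then $Z\supset H^1_\FF(K,T'')$. In both cases $\KSb$ has infinite rank.
\end{example}

\begin{example}
The bound $2$ in (\textbf{F}) cannot be lowered. Let $p=3$ and $K=\QQ(\mu_3)$, and let $\Sigma$ consist of the places above $3$ and $\infty$. Kummer theory gives $\dim H^1(G_\Sigma,\mathbb F_3)=2$, and the Euler characteristic formula then gives $H^2(G_\Sigma,\mathbb F_3)=0$. So the maximal pro-$3$ quotient of $G_\Sigma$ is free on two generators. Let them act on $T=R=\ZZ_3[[t_1,t_2]]$ by $1+t_1$ and $1+t_2$. Impose no local conditions, and take $(\tau,v,\lambda)=(1,1,\mathrm{id})$. Then
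\[
X=0,\qquad H=R^2/R\cdot(t_1,t_2)\cong t_1R+t_2R .
\]
By Lemma~\ref{lem:sah}, $T$ is good at $(0)$, so $\KSb$ is torsion-free of rank one. Formula \eqref{eq:lead} below, with $m=0$, shows that $\kappa\mapsto\kappa_1$ maps $\KSb$ onto $H$. Hence $\KSb\cong t_1R+t_2R$ is not free, although $H^0(K,T/\pp T)=0$ for every $\pp$ of height at most one.
\end{example}

\section{Core vertices and the proofs of the main theorems}\label{sec:proofs}
\subsection{Reduction to boundedly many primes}
\begin{prop}\label{prop:propagate}
For each $k$ there is an integer $N(k)$ with the following property. Let $j\ge k$ and $\kappa\in\KS(T_k,\FF,\PP_j)$. If $\fc\cdot a_\ell(\kappa_n)=0$ for all $n\ell\in\NN_j$ with $\nu(n)<N(k)$, then $\fc\cdot a_\ell(\kappa_n)=0$ for all $n\ell\in\NN_j$.
\end{prop}

\begin{proof}
Let $M$ be the quotient of $T_k$ by the submodule $\{t:\lambda(ht)=0\text{ for all }h\in G_K\}$. We view all classes in $H^1(K,M)$, where $a_\ell$ and $s_\ell$ are still defined. For $y\in R_k$, we have $yv=0$ in $M$ if and only if $\fc y=0$. Put
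\[
A=\len H^1(G_\Sigma,M),\qquad B=\len M,\qquad N(k)=A+AB+1.
\]
Let $N\ge N(k)$, and assume inductively that the conclusion holds for $\nu(n)<N$. By \eqref{eq:KS}, every $\kappa_{n'}$ with $\nu(n')=N$ lies in $H^1(G_\Sigma,M)$. Fix $n$ with $\nu(n)=N$.

By counting lengths, we can choose $d\mid n$ with $\nu(d)\le A$ such that the forms $(a_{q'})_{q'\mid d}$ and $(a_{q'})_{q'\mid n}$ have the same common kernel on $H^1(G_\Sigma,M)$. The module $H^1(G_{\Sigma\cup d},M)$ has length at most $A+AB<N$. So there is a prime $q\mid n$ such that
\begin{equation}\label{eq:redundant}
x\in H^1(G_{\Sigma\cup d},M),\quad a_{q'}(x)=0\text{ for all }q'\mid n/q\quad\Longrightarrow\quad a_q(x)=0.
\end{equation}

Let $\ell\in\PP_j$ with $\ell\nmid n$, and let $q'\mid n/d$. The class $\kappa_{n\ell/q'}$ lies in $H^1(G_\Sigma,M)$ and is killed by the forms attached to the primes of $d$. It is therefore killed by $a_{q'}$, which gives $s_{q'}(\kappa_{n\ell})=0$. Thus, for every such $\ell$, the class $\kappa_{n\ell}$ is unramified outside $\Sigma\cup d\ell$.

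Now fix $\ell$ and $h\in G_K$, and put $y=a_\ell(\kappa_n)$. Take $\ell'$ and $u$ from Lemma~\ref{lem:twin}. Since $s_q(\kappa_n)=0$ in $M$, we also have $a_{\ell'}(\kappa_n)=y$. The class
\[
x=\kappa_{n\ell}-\kappa_{n\ell'}+yu
\]
is then unramified at $\ell$ and $\ell'$, so it lies in $H^1(G_{\Sigma\cup d},M)$. It is killed by $a_{q'}$ for all $q'\mid n/q$. By \eqref{eq:redundant},
\[
0=a_q(x)=\pm\epsilon(h)\,y\,\lambda(h^{-1}v).
\]
As $h$ is arbitrary, $\fc y=0$. This completes the induction.
\end{proof}

\subsection{Determinantal Kolyvagin systems}\label{sec:det}
Choose $g_1,\dots,g_m\in\Omega$ such that the $b(g_i)$ generate $X^\circ$. For $k\geq1$ and $1\le i\le m$, choose pairwise distinct primes $q_{k,i}$, with $q_{k,i}$ of type $g_i$ at level $k$. Put $Q_k=\prod_iq_{k,i}$. By Lemma~\ref{lem:rec}, there are classes
\[
\xi_{k,i}\in H^1_{\FF^{q_{k,i}q_{k+1,i}}}(K,T_k)
\]
with singular parts $v$ at $q_{k,i}$ and $-v$ at $q_{k+1,i}$.

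Let $C^{(k)}=H^1(K,T_k)\oplus R_k^m$. We denote the projection to $R_k^m$ by $\beta=(\beta_i)$, and we apply $a_\ell$ through the first component. Define transition maps
\begin{equation}\label{eq:transition}
C^{(k+1)}\lra C^{(k)},\qquad (x,\beta)\longmapsto\Bigl(x+\sum_i\beta_i\xi_{k,i},\ \beta\Bigr)\bmod\mm^k .
\end{equation}
These maps preserve the finite submodules
\[
Y^{(k)}=\{(x,\beta):x\in H^1_{\FF^{Q_k}}(K,T_k),\ s_{q_{k,i}}(x)=\beta_iv\text{ for all }i\}.
\]
Put $Y=\varprojlim Y^{(k)}$. By Lemma~\ref{lem:rec}, the sequence $0\to H^1_\FF(K,T_k)\to Y^{(k)}\to R_k^m\to X^{(k)}$ is exact. In the limit we obtain an exact sequence
\begin{equation}\label{eq:Y}
0\lra H\lra Y\stackrel{\beta}{\lra}R^m\lra X^\circ\lra0,
\end{equation}
in which the $i$-th basis vector $\mathbf 1_i$ of $R^m$ maps to $b(g_i)$.

Choose a strictly increasing sequence $j(k)\ge k$ such that no prime of $Q_k$ lies in $\PP_{j(k)}$. Given $q\in\PP_{j(1)}$, let $k$ be maximal with $q\in\PP_{j(k)}$. Since $b_k(q)$ lies in the image of $X^\circ$, Lemma~\ref{lem:rec} gives $e_q^{(k)}=(x,\beta)\in C^{(k)}$ with
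\begin{equation}\label{eq:e}
x\in H^1_{\FF^{qQ_k}}(K,T_k),\qquad s_q(x)=v,\qquad s_{q_{k,i}}(x)=\beta_iv .
\end{equation}
For smaller $k$, define $e_q^{(k)}$ by applying \eqref{eq:transition}. Then \eqref{eq:e} holds whenever $q\in\PP_{j(k)}$.

Let $x_0,\dots,x_m\in Y$ and $n=q_1\cdots q_\nu\in\NN_{j(k)}$. Working in $C^{(k)}$, set
\begin{equation}\label{eq:det}
\delta_n=(-1)^\nu\det\begin{pmatrix}
f_0&\cdots&f_{m+\nu}\\
\psi_1(f_0)&\cdots&\psi_1(f_{m+\nu})\\
\vdots&&\vdots\\
\psi_{m+\nu}(f_0)&\cdots&\psi_{m+\nu}(f_{m+\nu})
\end{pmatrix},
\end{equation}
where
\[
(f_i)=(x_0,\dots,x_m,e_{q_1},\dots,e_{q_\nu}),\qquad(\psi_i)=(\beta_1,\dots,\beta_m,a_{q_1},\dots,a_{q_\nu}).
\]
The determinant is expanded along its first row. It does not depend on the order of the $q_i$.

\begin{prop}
The elements $\delta_n$ define a system $\delta=\delta(x_0,\dots,x_m)\in\KSb$. If $x_0\in H$, its leading term is
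\begin{equation}\label{eq:lead}
\delta_1=\det\bigl(\beta_i(x_{i'})\bigr)_{1\le i,i'\le m}\cdot x_0 .
\end{equation}
\end{prop}

\begin{proof}
Each $\psi_i$ kills $\delta_n$, since applying it produces a repeated row. In particular $\beta(\delta_n)=0$. So $\delta_n$ is a class in $H^1_{\FF^n}(K,T_k)$, and $a_q(\delta_n)=0$ for $q\mid n$.

The coefficient of $e_{q_\nu}$ in the expansion of \eqref{eq:det} and the scalar $a_{q_\nu}(\delta_{n/q_\nu})$ are both equal to
\[
(-1)^m\det\bigl(\psi_i(f_{i'})\bigr)_{1\le i\le m+\nu,\ 0\le i'<m+\nu}.
\]
This proves \eqref{eq:KS}.

Applying \eqref{eq:transition} to the $f_i$ changes the rows $a_q$ by linear combinations of the rows $\beta_i$. So \eqref{eq:transition} carries $\delta_n$ at level $k+1$ to $\delta_n$ at level $k$. On elements with $\beta=0$ it is ordinary reduction, so the levels are compatible. Formula \eqref{eq:lead} is immediate.
\end{proof}

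\subsection{Core vertices}\label{sec:core}
This subsection is linear algebra over a field $\Bbbk$. Let $\cQ$ be an infinite set, and write its finite subsets as square-free products. Let $\overline Y$ be a vector space of finite dimension $m+\chi$, and put
\[
\EE=\overline Y\oplus\bigoplus_{q\in\cQ}\Bbbk e_q,\qquad\EE_n=\overline Y\oplus\bigoplus_{q\mid n}\Bbbk e_q .
\]
Let $c_q(f)$ denote the coefficient of $e_q$ in $f\in\EE$. Suppose that we are given a linear map $\beta:\EE\to\Bbbk^m$ and linear forms $a_q$ on $\EE$. Put
\[
D_n=(\beta,(a_q)_{q\mid n}):\EE\to\Bbbk^m\oplus\Bbbk^{\nu(n)},\qquad S_n=\EE_n\cap\ker D_n .
\]

A \emph{relation on $n$} is a linear form $z$ on $\Bbbk^m\oplus\Bbbk^{\nu(n)}$ that kills $D_n(\overline Y)$. We write $z_q$ for its coefficient at $q$, and $z(f)$ for $z(D_nf)$. Extending by zero, we may view $z$ as a relation on any multiple of $n$. Let $W_n$ be the space of relations on $n$ that vanish on $\EE_n$. Then $\dim S_n-\dim W_n=\chi$. Following \cite{MR}, we call $n$ a \emph{core vertex} if $W_n=0$.

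A \emph{system} is a family of vectors $\kappa_n\in S_n$ with $c_q(\kappa_n)=a_q(\kappa_{n/q})$ for all $q\mid n$. Formula \eqref{eq:det} defines a system $\delta(x_0,\dots,x_m)$ for any $x_i\in\overline Y$. We assume the following.
\begin{itemize}
\item[(\textbf{A1})] If $0\ne x\in S_1$, then $a_\ell(x)\ne0$ for infinitely many $\ell$.
\item[(\textbf{A2})] If $0\ne z\in W_1$, then $z(e_\ell)\ne0$ for infinitely many $\ell$.
\item[(\textbf{A3})] Given $q\mid n$ and $\ell\nmid n$, there are $\ell'\nmid n$ and $\alpha,\alpha'\in\Bbbk$ such that
\[
a_{\ell'}(x)=a_\ell(x)+\alpha\,c_q(x),\qquad z(e_{\ell'})=z(e_\ell)+\alpha'z_q
\]
for all $x\in\EE_n$ and all relations $z$ on $n$. There is such a choice with $\alpha\ne0$, and there is one with $\alpha'\ne0$.
\end{itemize}

\begin{lemma}\label{lem:choose}
Let $0\ne x\in S_n$. There is $\ell\nmid n$ with $a_\ell(x)\ne0$. Suppose further that $z$ is a non-zero relation on $n$, and that for some $q\mid n$ exactly one of $c_q(x)$ and $z_q$ is zero. Then there is $\ell\nmid n$ with $a_\ell(x)z(e_\ell)\ne0$.
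\end{lemma}

\begin{proof}
If $x\in\overline Y$, the first claim is (\textbf{A1}). Otherwise some $c_q(x)$ is non-zero, and (\textbf{A3}) gives two indices at which the values $a_\ell(x)$ differ. In the same way, (\textbf{A2}) and (\textbf{A3}) give $\ell\nmid n$ with $z(e_\ell)\ne0$.

If $c_q(x)=0\ne z_q$, start from $\ell$ with $a_\ell(x)\ne0$ and apply (\textbf{A3}) with $\alpha'\ne0$. One of $\ell$ and $\ell'$ has the required property. If $z_q=0\neq c_q(x)$, start from $\ell$ with $z(e_\ell)\ne0$ and use $\alpha\ne0$.
\end{proof}

\begin{prop}\label{prop:linear}
\begin{itemize}
\item[(i)] If $\chi\le0$, every system is zero.
\item[(ii)] If $\chi\ge1$, there is a core vertex $d$ such that the vectors $\delta_d(x_0,\dots,x_m)$, for $x_i\in\overline Y$, span $S_d$.
\item[(iii)] If $\chi=1$ and $x_0,\dots,x_m$ is a basis of $\overline Y$, then every system is a multiple of $\delta=\delta(x_0,\dots,x_m)$. Moreover $\delta_n\ne0$ if and only if $n$ is a core vertex.
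\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: if $\kappa_n\ne0$, then $n$ is a core vertex.} For $z\in W_n$ and $\ell\nmid n$ we have
\begin{equation}\label{eq:product}
0=z(\kappa_{n\ell})=a_\ell(\kappa_n)\,z(e_\ell).
\end{equation}
Suppose $z\ne0$, and choose $q\nmid n$ with $a_q(\kappa_n)\ne0$. Then $z(e_q)=0$, so $z\in W_{nq}$. We have $z_q=0$ and $c_q(\kappa_{nq})\ne0$. Lemma~\ref{lem:choose} now contradicts \eqref{eq:product} for $nq$. This proves the claim, and (i) follows.

\emph{Step 2: if $\chi\ge1$, every $n$ divides a core vertex $d$ with $S_d\subset S_n$.} It suffices, given $0\ne z\in W_n$, to find a multiple $n'$ of $n$ with $S_{n'}\subsetneq S_n$. If $z(e_\ell)\ne0$, then applying $z$ shows that $c_\ell$ vanishes on $S_{n\ell}$, so $S_{n\ell}=S_n\cap\ker a_\ell$. We may therefore assume that $a_\ell(S_n)=0$ for every such $\ell$.

Choose $q\nmid n$ with $a_q(S_n)\ne0$. Then $z\in W_{nq}$. The kernel of $c_q$ on $S_{nq}$ is $S'=S_n\cap\ker a_q$, a proper subspace of $S_n$. If $S_{nq}=S'$ we are done. Otherwise $S_{nq}=S'\oplus\Bbbk x$ with $c_q(x)\ne0$. Lemma~\ref{lem:choose} gives $\ell$ with $a_\ell(x)z(e_\ell)\ne0$, and then $S_{nq\ell}=S_{nq}\cap\ker a_\ell=S'$.

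\emph{Step 3: proof of \textup{(ii)}.} Take a core vertex $d$ with $S_d\subset S_1\subset\overline Y$. Let $x_1,\dots,x_m$ be a basis of a complement of $S_d$ in $\overline Y$. The map $D_d$ is invertible on the span of these vectors and the $e_q$ for $q\mid d$. So for $x_0\in S_d$, the vector $\delta_d(x_0,\dots,x_m)$ is $x_0$ times a fixed non-zero scalar.

\emph{Step 4: if $\chi=1$, $d$ is a core vertex and $\kappa_d=0$, then $\kappa_n=0$ for every multiple $n$ of $d$.} Choose a counterexample $n$ with $\nu(n)$ minimal. For any multiple $n'$ of $d$ with $\nu(n')=\nu(n)$, minimality gives $c_q(\kappa_{n'})=0$ for $q\mid n'/d$. Hence $\kappa_{n'}\in S_d$. In particular $x=\kappa_n$ spans the line $S_d$, and so $a_q(S_d)=0$ for all $q\mid n$.

For $\ell\nmid n$ and $q\mid n/d$, it follows that $c_q(\kappa_{n\ell})=a_q(\kappa_{n\ell/q})=0$. Thus
\[
\kappa_{n\ell}\in a_\ell(x)e_\ell+\EE_d .
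\]
Fix $q\mid n/d$. The form $a_q$ kills $S_d$, so on $\EE_d$ it factors through $D_d$. This yields a relation $z$ on $n$ with $z_q=1$ and $z(\EE_d)=0$. Then $0=z(\kappa_{n\ell})=a_\ell(x)z(e_\ell)$ for all $\ell\nmid n$. Since $c_q(x)=0$, this contradicts Lemma~\ref{lem:choose}.

\emph{Step 5: proof of \textup{(iii)}.} The coordinates of $\delta_n$ are, up to sign, the maximal minors of $D_n|_{\EE_n}$. This gives the last assertion. Let $\kappa$ be a system and $d$ a core vertex. After subtracting a multiple of $\delta$, we may assume that $\kappa_d=0$. If $\kappa_{d'}\ne0$ for some $d'$, then $d'$ is a core vertex by Step 1, so $\kappa_{d'}=r\delta_{d'}$ with $r\ne0$. By Step 2 there is a core vertex $d''$ divisible by both $d$ and $d'$. Step 4, applied to $\kappa$ and to $\kappa-r\delta$, gives $0=\kappa_{d''}=r\delta_{d''}$, a contradiction.
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}
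Fix a non-principal ultrafilter on the positive integers; ``almost all'' refers to it. Let $(A^{(k)})$ be an inverse system of finite sets. Any sequence $y_k\in A^{(k)}$ has a limit $\lim y_k\in\varprojlim A^{(k)}$. Its $i$-th component is the image of $y_k$ in $A^{(i)}$ for almost all $k$.

Let $J(k)\ge j(k)$ be an increasing sequence. We say that $J$ is \emph{adapted} to $\kappa\in\KSb$ if $\kappa$ has representatives $\kappa^{(k)}\in\KS(T_k,\FF,\PP_{J(k)})$ that are compatible under reduction and restriction. For any finite set of systems there is a $J$ adapted to all of them.

Let $\cQ$ be the ultraproduct of the sets $\PP_{J(k)}$. Its elements $\fl=(\ell_k)$ are called \emph{ultraprimes}, and a finite set $\fn$ of them is represented by a sequence $n_k\in\NN_{J(k)}$. For $\fl\nmid\fn$, define
\[
\theta_{\fn,\fl}:\KSb\lra R,\qquad\theta_{\fn,\fl}(\kappa)\bmod\mm^i=a_{\ell_k}(\kappa^{(i)}_{n_k})\quad\text{for almost all }k.
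\]
This is a linear form on all of $\KSb$, whether or not $J$ is adapted to a given system. It kills $\KSb_0$.

Put $\EE_R=Y\oplus\bigoplus_{\fq\in\cQ}Re_\fq$. Sending $e_\fq$ to $e_{q_k}^{(k)}$ assigns to each $f\in\EE_R$ components $f^{(k)}\in C^{(k)}$. Define
\[
\beta(f)=\lim\beta(f^{(k)}),\qquad a_\fl(f)=\lim a_{\ell_k}(f^{(k)}).
\]
By \eqref{eq:fresh}, these maps vanish on $Z$. For a prime $\pp$ of $R$, they therefore induce the structure considered in \S\ref{sec:core} on
\[
\EE(\pp)=(\EE_R/Z)\otimes\Bbbk(\pp),\qquad\text{with}\quad\overline Y=(Y/Z)\otimes\Bbbk(\pp).
\]

We record two facts. Both use that \eqref{eq:transition} is ordinary reduction modulo any ideal containing the $\beta_i$. First, let $y_k\in Y^{(k)}$ be any sequence, and put $y=\lim y_k$. Then
\begin{equation}\label{eq:cont}
\beta(y)=\lim\beta(y_k),\qquad a_\fl(y)=\lim a_{\ell_k}(y_k).
\end{equation}
Indeed, for fixed $i$ and almost all $k$, the element $y_k-y^{(k)}$ maps to zero in $Y^{(i)}$. Its component $\beta$ then vanishes modulo $\mm^i$, and hence so does its cohomology class.

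Second, say that $\fl$ has \emph{type $g$} if each $\ell_k$ has type $g$ at level $k$. There are infinitely many ultraprimes of each type. Let $I$ be an ideal, and let $y\in Y$ satisfy $\beta(y)\in IR^m$. Modulo $I$, the classes of the $y^{(k)}$ are unramified at $Q_k$ and compatible. They define a class $\bar y\in H^1(G_\Sigma,T/IT)$, and
\begin{equation}\label{eq:type}
a_\fl(y)\equiv a_g(\bar y)\pmod I\qquad\text{for $\fl$ of type $g$.}
\end{equation}

\begin{lemma}\label{lem:axioms}
If $\fc\not\subset\pp$, then $\EE(\pp)$ satisfies \textup{(\textbf{A2})} and \textup{(\textbf{A3})}. If $\pp$ is minimal, then $\EE(\pp)$ satisfies \textup{(\textbf{A1})}, and $\dim\overline Y=m+\chi^\circ_\pp$.
\end{lemma}

\begin{proof}
Let $\fl$ have type $g_i$. By Lemma~\ref{lem:rec} and \eqref{eq:e}, the vector $\beta(e_\fl)+\mathbf 1_i$ maps to zero in $X$, so it lies in $\beta(Y)$. Hence $z(e_\fl)=-z(\mathbf 1_i)$ for $z\in W_1$. This proves (\textbf{A2}).

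Let $\fq\mid\fn$, $\fl\nmid\fn$ and $h\in G_K$. For almost all $k$, apply Lemma~\ref{lem:twin} with $n=n_kQ_k$ and $j=J(k)$, obtaining $\ell_k'$ and $u_k$. Put $\fl'=(\ell'_k)$. Part (i) of that lemma gives the first identity of (\textbf{A3}), with $\alpha=\lambda(hv)$. By part (ii),
\[
y_k=e^{(k)}_{\ell'_k}-e^{(k)}_{\ell_k}-(u_k,0)\in Y^{(k)}.
\]
Put $f=e_{\fl'}-e_\fl-\lim y_k$. By \eqref{eq:cont}, $f$ is killed by $\beta$ and by $a_{\fq'}$ for all $\fq'\mid\fn/\fq$. Also $a_\fq(f)=\alpha'$, where $\alpha'=\pm\epsilon(h)\lambda(h^{-1}v)$. This gives the second identity. Since $\fc\not\subset\pp$, we can choose $h$ so that $\alpha\notin\pp$, or so that $\alpha'\notin\pp$.

Let $\pp$ be minimal. Then $R_\pp=\Bbbk(\pp)$, so \eqref{eq:Y} gives the dimension of $\overline Y$ and shows that $S_1=(H/Z)_\pp$. Suppose that $x\in H$, and that $a_\fl(x)\in\pp$ for all but finitely many $\fl$. By \eqref{eq:type}, $a_g(x)\in\pp$ for all $g$. Choose $s\notin\pp$ with $s\pp=0$. Then $sx\in Z$, which proves (\textbf{A1}).
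\end{proof}

\begin{lemma}\label{lem:system}
If $J$ is adapted to $\kappa$, then $\kappa$ determines a system $(\kappa_\fn)$ in $\EE(\pp)$, linearly in $\kappa$, such that $a_\fl(\kappa_\fn)\equiv\theta_{\fn,\fl}(\kappa)\bmod\pp$. The system attached to $\delta(x_0,\dots,x_m)$ is given by \eqref{eq:det}.
\end{lemma}

\begin{proof}
For $\fq\mid\fn$, put $r_{\fq,k}=a_{q_k}(\kappa^{(k)}_{n_k/q_k})$. By \eqref{eq:KS} and \eqref{eq:e},
\[
y_k=(\kappa^{(k)}_{n_k},0)-\sum_{\fq\mid\fn}r_{\fq,k}\,e^{(k)}_{q_k}\in Y^{(k)}.
\]
Set $\kappa_\fn=\lim y_k+\sum_\fq(\lim r_{\fq,k})e_\fq$. By \eqref{eq:cont}, we have $\beta(\kappa_\fn)=0$, and $a_\fl(\kappa_\fn)=\lim a_{\ell_k}(\kappa^{(k)}_{n_k})$ for every $\fl$. This proves the first assertion. The second follows by taking limits of the minors in \eqref{eq:det}.
\end{proof}

\subsection{The rank}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(i) Let $\kappa$ be null, and let $j$ be large in terms of $k$. For $n\in\NN_j$, equation \eqref{eq:KS} shows that $\kappa_n^{(k)}$ lies in $H^1_\FF(K,T_k)$. Using primes of each type, we see that it lies in $Z^{(k)}$. Conversely, by \eqref{eq:fresh}, every function $\NN_j\to Z^{(k)}$ is a Kolyvagin system on which all the $a_\ell$ vanish. This proves the formula for $\KSb_0$.

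The $Z$-valued functions of $\nu(n)$ give a copy of $Z^{\mathbb N}$. If $rZ=0$, then $\varprojlim rZ^{(k)}=0$, so $r$ kills $\KSb_0$ by ($\star$).

(ii) Torsion-freeness follows from ($\star$), applied to the kernels of a non-zero-divisor on the $R_k$. Next we claim:
\begin{equation}\label{eq:null}
\text{if $J$ is adapted to $\kappa$ and every $\theta_{\fn,\fl}(\kappa)$ is zero, then $\kappa$ is null.}
\end{equation}
Fix $i$. Suppose that for each $k\ge i$ there were $n_k\ell_k\in\NN_{J(k)}$ with $\nu(n_k)<N(i)$ and $a_{\ell_k}(\kappa^{(i)}_{n_k})\ne0$. Then $\nu(n_k)$ would be constant for almost all $k$, and we would obtain a non-zero $\theta_{\fn,\fl}(\kappa)$. So Proposition~\ref{prop:propagate} applies to the restriction of $\kappa^{(i)}$ to some $\PP_{J(k)}$. As $i$ is arbitrary, $\fc\kappa\subset\KSb_0$. Since $\fc$ is regular, \eqref{eq:null} follows.

Let $\pp$ be minimal, and choose $s\notin\pp$ with $s\pp=0$. By Lemma~\ref{lem:axioms}, Proposition~\ref{prop:linear} applies to $\EE(\pp)$ for every $J$. By \eqref{eq:null}, if $J$ is adapted to $\kappa$ and the attached system in $\EE(\pp)$ is zero, then $s\kappa$ is null. This settles the case $\chi^\circ_\pp\le0$.

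Suppose $\chi^\circ_\pp=1$. Choose $x_0,\dots,x_m\in Y$ giving a basis of $\overline Y$, and let $\delta$ be the associated system. Given $\kappa$, take $J$ adapted to $\kappa$ and $\delta$. There are $r\in R$ and $s'\notin\pp$ such that $s'\kappa-r\delta$ gives the zero system. So $\delta$ spans $(\KSb/\KSb_0)_\pp$.

Finally, suppose $\chi^\circ_\pp\ge1$. By Proposition~\ref{prop:linear}(ii) and multilinearity, there are $\chi^\circ_\pp$ systems $\delta(x_0,\dots,x_m)$, with all $x_i\in Y$, whose values at some core vertex $\mathfrak d$ are independent. By Lemma~\ref{lem:choose}, the forms $\theta_{\mathfrak d,\fl}$ detect this independence. So the rank is at least $\chi^\circ_\pp$.

(iii) For each minimal $\pp$ we have found a form $\theta_\pp:\KSb/\KSb_0\to R$ whose image is not contained in $\pp$. Choose $s_\pp\notin\pp$ with $s_\pp\pp=0$. The form $\sum_\pp s_\pp\theta_\pp$ is an isomorphism at every minimal prime. Its source is torsion-free, so it is injective, and its image is a regular ideal.
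\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:good}, the ideal $\fc$ is regular, $Z$ is the torsion submodule of $H$, and every $\chi^\circ_\pp$ equals $1$. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Freeness}
For a finitely generated $R$-module $M$ with a continuous $G_\Sigma$-action, put
\[
\cA(M)=\varprojlim_k\varinjlim_j\Map\bigl(\NN_j,H^1(K,M_k)\bigr).
\]
Then $\KSb\subset\cA(T)$.

\begin{lemma}\label{lem:divide}
\begin{itemize}
\item[(i)] If $r\in R$ is injective on $M$ and $H^0(K,M/rM)=0$, then the sequence $0\to\cA(M)\stackrel{r}{\to}\cA(M)\to\cA(M/rM)$ is exact.
\item[(ii)] Assume \textup{(\textbf{F})}. If $\kappa\in\cA(T)$, $r\ne0$ and $r\kappa\in\KSb$, then $\kappa\in\KSb$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $M_k'=M_k/M_k[r]$. By ($\star$), the quotients $M_k'$ and $M_k$ of $M$ are mutually cofinal, so either family computes $\cA(M)$. Multiplication by $r$ embeds $M_k'$ in $M_k$, and gives an exact sequence
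\[
H^0(K,(M/rM)_k)\to H^1(K,M'_k)\to H^1(K,M_k)\to H^1(K,(M/rM)_k).
\]
Apply the exact functor $\varinjlim_j\Map(\NN_j,-)$. By ($\star$), the transition maps on the first term are eventually zero. Taking the inverse limit proves (i).

For (ii), each condition defining $\KSb$ inside $\cA(T)$ is the vanishing of a linear expression with values in $R_k$, in $T_k$, or in $H^1(K_w,T_k)/H^1_\FF(K_w,T_k)$ for some $w\in\Sigma$. (Unramifiedness outside $\Sigma$ is tested by evaluating on inertia elements.) These are finitely many inverse systems of finite modules, and their limits are torsion-free. Apply ($\star$) to their $r$-torsion submodules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $I$ be generated by a regular sequence of length one or two. We claim that $H^0(K,T/IT)=0$. Otherwise this group contains an element whose annihilator is an associated prime $\pp$ of $R/I$, and $\operatorname{depth}R_\pp\le2$. The element lies in $T\otimes(R/I)[\pp]$. Some homomorphism $(R/I)[\pp]\to R/\pp$ carries it to a non-zero invariant of $T/\pp T$, contrary to (\textbf{F}).

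In particular $H$ is torsion-free, so by part (i) we may identify $\KSb$ with a non-zero ideal. Let $\kappa$ and $\kappa'$ be two non-zero elements of this ideal, neither dividing the other in $R$. Let $d$ be their greatest common divisor, and write $\kappa=rd$ and $\kappa'=r'd$. Then $r,r'$ is a regular sequence and $r'\kappa=r\kappa'$.

The image of $\kappa$ in $\cA(T/rT)$ is killed by $r'$. It is therefore zero, by Lemma~\ref{lem:divide}(i) for $M=T/rT$. By both parts of that lemma for $M=T$, we get $\kappa\in r\KSb$. This says that $d$ lies in the ideal. The ideal is thus closed under greatest common divisors, and so it is principal.

If a generator had zero image in $\cA(T/\pi T)$ for a prime element $\pi$, then by Lemma~\ref{lem:divide} it would lie in $\pi\KSb$. This is impossible.
\end{proof}

\subsection{The leading term}\label{sec:leading}
\begin{proof}[Proof of Theorem~\ref{thm:leading}]
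Here $Z=0$, and $Y$ is torsion-free of rank $m+1$. If $x_0,\dots,x_m\in Y$ are independent, then $\delta(x_0,\dots,x_m)=r\kappa$ with $r\ne0$. We have $\delta_1\ne0$ if and only if $\beta(Y)$ has rank $m$. By \eqref{eq:Y} and Lemma~\ref{lem:good}, this holds if and only if $X$ is torsion.

Assume that $X$ is torsion, and let $\pp=(\pi)$ have height one. Over the discrete valuation ring $R_\pp$, the module $H_\pp$ is a direct summand of $Y_\pp$ of rank one. Choose the $x_i$ to form a basis of $Y_\pp$, with $x_0\in H$. By \eqref{eq:Y} and \eqref{eq:lead},
\[
\len\,(H/R\kappa_1)_\pp+\operatorname{ord}_\pp(r)=\len X^\circ_\pp\le\len X_\pp .
\]
This proves the inequality.

Suppose that $T$ is good at $\pp$. Then $X^\circ_\pp=X_\pp$, and it remains to show that $r\notin\pp$. It suffices to verify (\textbf{A1}) for $\EE(\pp)$. Indeed, Lemma~\ref{lem:axioms}, Proposition~\ref{prop:linear} and Lemma~\ref{lem:choose} then give $\mathfrak d$ and $\fl$ with
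\[
r\,\theta_{\mathfrak d,\fl}(\kappa)=\theta_{\mathfrak d,\fl}(\delta)\notin\pp .
\]

So let $y\in Y$ satisfy $\beta(y)\in\pi R^m$, and $a_\fl(y)\in\pp$ for all but finitely many $\fl$. We must show that $y\in\pi Y_\pp$. By \eqref{eq:type} and Lemma~\ref{lem:good}(ii), we may multiply $y$ by an element outside $\pp$ and assume that $\bar y=0$ in $H^1(G_\Sigma,T/\pi T)$. Write $\beta(y)=\pi\eta$ with $\eta\in R^m$.

Put $T'_k=T_k/T_k[\pi]$. Since $\bar y=0$, the class of $y^{(k)}$ comes from a class $x_k'\in H^1(K,T_k')$ under the injection $\pi:T_k'\to T_k$. By injectivity, $x'_k$ is unramified outside $\Sigma\cup Q_k$, and its singular part at $q_{k,i}$ is $\eta_iv$.

Fix a level $k_0$. By saturation and ($\star$), there is $k_1\geq k_0$ such that the $\pi$-torsion of each $H^1(K_w,T_{k_1})/H^1_\FF(K_w,T_{k_1})$ dies at level $k_0$. For large $k$, the module $T_{k_1}$ is a quotient of $T'_k$, and $\pi$ times the image of $x_k'$ in $H^1(K,T_{k_1})$ satisfies the local conditions at $\Sigma$. So the image of $x'_k$ in $H^1(K,T_{k_0})$ lies in $H^1_{\FF^{Q_k}}(K,T_{k_0})$. By Lemma~\ref{lem:rec}, $\sum_i\eta_ib(g_i)$ vanishes in $X^{(k_0)}$.

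As $k_0$ is arbitrary, \eqref{eq:Y} gives $y'\in Y$ with $\beta(y')=\eta$. Then $y-\pi y'$ lies in $H$ and vanishes in $H^1(G_\Sigma,T/\pi T)$. By saturation it lies in $\pi H$. Hence $y\in\pi Y$, as required.
\end{proof}

\subsection{Primitivity}
\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
We first show that $Y$ is free, by a count of lengths like the one in \cite[\S5]{B}. For a finite $R_k$-module $M$, give $T\otimes M$ no local condition at the places of kind (b), and the zero condition at the other places of $\Sigma$. For $M=R_k$ this is $\FF$, since $H^2(K_w,\overline T)=0$ in case (b). Define $Y^{(k)}(M)$ as we defined $Y^{(k)}$, using classes with values in $T\otimes M$ and vectors $\beta\in M^m$. The vanishing of $H^0(K,\overline T)$, together with (a) and (c), makes this functor left exact. Duality gives an exact sequence
\[
0\to H^1_\FF(K,T\otimes M)\to Y^{(k)}(M)\to M^m\to H^1_{\FF^*}(K,(T\otimes M)^*)^\vee .
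\]
The global $H^0$ terms vanish. So by the Greenberg--Wiles formula \cite[Proposition 2.3.5]{MR}, the lengths of the two Selmer groups differ by
\[
\sum_{w\in\Sigma}\bigl(\len H^1_\FF(K_w,T\otimes M)-\len H^0(K_w,T\otimes M)\bigr).
\]
Under (a)--(c) each summand is additive in $M$, so the sum equals $\len M$. Hence
\[
\len Y^{(k)}(M)\ge(m+1)\len M .
\]

Equality holds for $M=R/\mm$. Indeed $X^\circ=X$ by Lemma~\ref{lem:good}, and $X\to X^{(1)}$ is onto because $H^0(K,\overline T^*)=0$. By left exactness, equality holds for all $M$, and so the functor is exact. It is therefore isomorphic to $Y^{(k)}\otimes-$, and $Y^{(k)}$ is free of rank $m+1$ over $R_k$. Formula \eqref{eq:transition} identifies $Y^{(k+1)}(R_k)$ with $Y^{(k)}$. Thus $Y$ is free of rank $m+1$, and $Y/\mm Y=Y^{(1)}$.

The kernel of $\beta$ on $Y^{(1)}$ is $H^1_\FF(K,\overline T)$. By \eqref{eq:type} and Lemma~\ref{lem:good}(ii), each non-zero element of this kernel is detected by infinitely many $a_\fl$. So the $\beta_i$ and the $a_\fl$ generate $\Hom_R(Y,R)$, which forces $Z=0$. It also follows that $\EE(\mm)$ satisfies (\textbf{A1}).

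Since $\fc=R$, Theorem~\ref{thm:criterion} shows that $\KSb$ is isomorphic to a regular ideal. Let $\delta$ be attached to a basis of $Y$. Proposition~\ref{prop:linear} and Lemma~\ref{lem:choose}, applied to $\EE(\mm)$, give a form $\theta_{\mathfrak d,\fl}$ whose value on $\delta$ is a unit. This form is an isomorphism $\KSb\to R$. So $\delta$ is a generator, and it is non-zero modulo $\mm$.
\end{proof}

\end{document}
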